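\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,a4wide}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\def\C{\mathbb C}
\def\m{\mathfrak m}
\def\P{\mathcal P}
\def\U{\mathcal U}
\def\Irr{\operatorname{Irr}}
\def\Web{\operatorname{Web}}
\def\Inv{\operatorname{Inv}}
\def\seg#1#2{\langle #1,#2\rangle}

\title[Products of three Speh representations]{On the composition series of products of three Speh representations of $p$-adic general linear groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the composition series of the representation of a $p$-adic general linear group induced from three arbitrary essentially Speh representations. It is always a multiplicity one representation, which is no longer true for four factors. Its irreducible subquotients are indexed by the non-elliptic $\mathfrak{sl}_3$ webs which admit an edge colouring with prescribed boundary, and we give their Zelevinsky and Langlands parameters. It follows that the degenerate principal series of $GL(n,\C)$ attached to parabolic subgroups with three blocks are multiplicity one representations.
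\end{abstract}

\maketitle

\section{Introduction}

To decompose a parabolically induced representation is one of the basic problems in the representation theory of general linear groups over a non-archimedean local field $F$. The multiplicities can be written as alternating sums of values of Kazhdan--Lusztig polynomials. Such sums do not show which subquotients occur, or how often, and explicit answers are known for few families.

Products of essentially Speh representations form a particularly important family. They include all the irreducible unitary representations (\cite{T1}), and they are the local components of the representations from which Eisenstein series are built. Such a product is irreducible if and only if its factors have irreducible products in pairs (\cite{LM2}). Its composition series is known when there are two factors. M.~Tadi\'c found it for two twists of the same Speh representation (\cite{T3}), and B.~Leclerc for two evaluation modules (\cite{Le}). M.~Gurevich proved multiplicity one, and a decomposition rule, for any two ladder representations (\cite{G1}, \cite{G2}; see also \cite{RSK}, which uses the Temperley--Lieb immanants of \cite{RS}). With four factors multiplicity one fails, already for $\rho\times\nu\rho\times\nu\rho\times\nu^2\rho$ with $\rho$ cuspidal (\cite[\S11]{Z}). For three factors, as far as we know, both multiplicity one and the composition series have remained open. We settle these two questions here.

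We now state the results. Fix an irreducible cuspidal representation $\rho$ and put $\nu=|\det|_F$. For integers $a\le b$ denote
$$
\seg ab=\{\nu^a\rho,\nu^{a+1}\rho,\dots,\nu^{b-1}\rho\}
$$
(this segment is empty if $a=b$). We write $Z(\m)$ and $L(\m)$ for the irreducible representations attached to a multisegment $\m$ by the Zelevinsky and the Langlands classification. For sets of integers $I=\{a_1<\dots<a_t\}$ and $J=\{b_1<\dots<b_t\}$ with $a_i\le b_i$, put
$$
Z(I,J)=Z(\seg{a_1}{b_1}+\dots+\seg{a_t}{b_t}),
$$
and define $L(I,J)$ in the same way. These are the ladder representations. In either classification, the essentially Speh representations are those for which $I$ and $J$ are intervals.

Take three pairs $(I_c,J_c)$, indexed by the \emph{colours} $c=1,2,3$. After twisting $\rho$, we may assume that all six sets lie in $\{1,\dots,N\}$. Mark $2N$ \emph{sites} on the boundary of a disc, in the cyclic order
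$$
N,\ N-1,\ \dots,\ 1,\ 1',\ 2',\ \dots,\ N',
$$
and attach to them the sets of colours
\begin{equation}\label{state}
S(a)=\{c;\ a\notin I_c\},\qquad S(b')=\{c;\ b\in J_c\}.
\end{equation}
The function $\mu(x)=|S(x)|$ is called the \emph{type} of $S$.

A \emph{web} of type $\mu$ is a directed graph embedded in the disc, taken up to isotopy. It has one \emph{leg} entering the disc at each site with $\mu(x)=1$, and one leg leaving it at each site with $\mu(x)=2$. Its other vertices are trivalent sources or sinks. It is \emph{non-elliptic} if it has no closed loop and each interior face has at least six sides (\cite{K}). The colour of the leg at $x$ is the element of $S(x)$ if $\mu(x)=1$, and the colour missing from $S(x)$ if $\mu(x)=2$. An \emph{$S$-colouring} of a web is a colouring of its edges which gives the legs these colours, and in which three different colours meet at each trivalent vertex.

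Let $W$ be a non-elliptic web and $1\le a,b\le N$. Separate the sites of
$$
\Omega=\{a,\dots,1,1',\dots,b'\}
$$
from the other sites by a path which crosses $W$ transversally, in as few points as possible. Let $u$ of the crossed edges point away from the side of $\Omega$, and $v$ towards it. Define $\lambda=\lambda_\Omega(W)\in\mathbb Z^3$ by
$$
\lambda_1-\lambda_2=u,\qquad \lambda_2-\lambda_3=v,\qquad \lambda_1+\lambda_2+\lambda_3=\sum_{x\in\Omega}\mu(x).
$$

\begin{definition}\label{def}
Put
$$
r_W(a,b)=\sum_{c=1}^3\min(\lambda_c,a)-\sum_{i=1}^a\mu(i),
$$
and let $m_W$ be the $N\times N$ matrix for which $\sum_{i\le a,\,j\le b}m_W(i,j)=r_W(a,b)$ for all $a,b$. We call $W$ admissible if $m_W$ is upper triangular. In this case we denote
$$
\m(W)=\sum_{a<b}m_W(a,b)\seg ab .
$$
\end{definition}

We shall see that the entries of $m_W$ are non-negative.

\begin{theorem}\label{main}
Let $\pi_1,\pi_2,\pi_3$ be essentially Speh representations. Then:
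\begin{enumerate}
\item $\pi_1\times\pi_2\times\pi_3$ is a multiplicity one representation.
\item If $\pi_c=Z(I_c,J_c)$ for $c=1,2,3$, then its composition series consists of the representations $Z(\m(W))$, where $W$ runs over the admissible non-elliptic webs of type $\mu$ which have an $S$-colouring.
\item The same holds with $L$ in place of $Z$.
\end{enumerate}
\end{theorem}

The proof also covers triples of ladder representations whose beginnings and ends do not interlace too often (Theorem \ref{ladders}). It has the following consequence for complex groups, where the case of maximal parabolic subgroups is classical (\cite{HL}).

\begin{corollary}\label{complex}
Every representation of $GL(n,\C)$ induced from a character of a parabolic subgroup with three blocks is a multiplicity one representation.
\end{corollary}

Our tools are derivatives and webs. As in \cite{T3}, we use the highest derivative to transfer composition series from longer segments to shorter ones. This turns the problem into one about a product of three minors of a generic matrix. P.~Pylyavskyy expanded such products in the basis dual to the webs, with numbers of colourings as coefficients (\cite{P}; see also \cite{FLL}). That does not give composition series, since the web basis is not dual canonical (\cite{KK}), and even the first exceptional web occurs in our setting (Remark \ref{exception}). The two bases do behave alike under certain local operations. This is the phenomenon studied for generalized $\tau$-invariants in \cite{HRT}, and for perfect bases in \cite{BK}. The new point is that for three Speh representations these operations determine every multiplicity. We deduce this from Euler's formula (Lemma \ref{key}).

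Section 2 recalls what we need about representations and webs. Section 3 contains technical lemmas on products of minors. In section 4 we attach irreducible representations to webs, and in section 5 we compute the composition series. The last section passes to the Langlands classification and to complex groups.

\section{Notation and preliminaries}

\subsection{The ring of representations}
Let $R$ be the sum of the Grothendieck groups of finite length representations of the groups $GL(n,F)$, $n\ge0$, with the product given by parabolic induction. It is ordered by the basis of irreducible representations, and $[Y:Z]$ denotes the coefficient of an irreducible $Z$ in $Y$. Put $x(a,b)=Z(\seg ab)$, with the conventions $x(a,a)=1$ and $x(a,b)=0$ for $a>b$.

We use the following facts from \cite{Z}. The $x(a,b)$ with $a<b$ are algebraically independent. Let $\zeta(\m)$ be the product of the representations of the segments of $\m$, ordered so that no segment precedes a later one. Then $Z(\m)$ is its unique irreducible subrepresentation, and it occurs in $\zeta(\m)$ once. The multisegments of the other subquotients arise from $\m$ by repeatedly replacing two linked segments with their union and intersection. The Jacquet modules for maximal parabolic subgroups define a ring homomorphism $m^*:R\to R\otimes R$, and
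\begin{equation}\label{jacquet}
m^*(x(a,b))=\sum_{i=a}^b x(a,i)\otimes x(i,b).
\end{equation}

We also need the determinantal formula (\cite{T2} for Speh representations, \cite{LM1} in general)
\begin{equation}\label{det}
Z(I,J)=\det\big(x(a,b)\big)_{a\in I,\,b\in J}.
\end{equation}

\subsection{Derivatives}\label{der}
Let $\mathcal D$ be the ring homomorphism with $\mathcal D(x(a,b))=x(a,b)+x(a,b-1)$. The non-zero component of lowest degree of $\mathcal D(Z(\m))$ is $Z(\m^-)$, where $\m^-$ is obtained by removing the end of each segment (\cite[Theorem 8.1]{Z}).

Let $\rho'$ be cuspidal and $\pi$ irreducible. Take the largest $k$ for which $m^*(\pi)$ has a term whose first factor is supported on $k$ copies of $\rho'$. Then the sum of these terms is $\rho'^{\times k}\otimes\pi'$ with $\pi'$ irreducible, and $\pi$ is the unique irreducible subrepresentation of $\rho'^{\times k}\times\pi'$. The symmetric statement holds for the second factor. This is due to C.~Jantzen and A.~M\'inguez (\cite{J}, \cite{M}).

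\subsection{Webs}\label{webs}
Put $V=\C^3$ and $T_\mu=\bigotimes_x\Lambda^{\mu(x)}V$. Let $\Inv_\mu$ be the space of $SL(V)$-invariant linear forms on $T_\mu$, and $\Web(\mu)$ the set of non-elliptic webs of type $\mu$. Identify $\Lambda^2V$ with $V^*$, put a determinant at each trivalent vertex of a web $W$, and contract along the edges. This gives an element of $\Inv_\mu$, again denoted by $W$. Its sign will not matter. We use two results of G.~Kuperberg (\cite[\S6]{K}; see also \cite[\S1 and \S5]{KK}).

\begin{enumerate}
\item[(W1)] $\Web(\mu)$ is a basis of $\Inv_\mu$.
\item[(W2)] Write $\Inv_\mu=\bigoplus_\lambda\Inv_\mu^\lambda$ according to the $GL(V)$-isotypic decomposition of $\bigotimes_{x\in\Omega}\Lambda^{\mu(x)}V$. The triple $\lambda_\Omega(W)$ does not depend on the choice of a minimal path. For each $\lambda$, the webs with $\lambda_\Omega(W)\le\lambda$ in the dominance order form a basis of $\bigoplus_{\lambda'\le\lambda}\Inv_\mu^{\lambda'}$.
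\end{enumerate}

Consider two consecutive legs in the same connected component of a web. Let $k$ be the number of trivalent vertices met in walking from one to the other along the region between them. The legs have the same direction if and only if $k$ is odd. We say that they form an \emph{arc} if $k=0$, a \emph{Y} if $k=1$, and an \emph{H} if $k=2$.

\section{Some technical lemmas}

\subsection{Long segments}
Put $y_{ab}=x(a,b+N)$ for $1\le a,b\le N$, and let $\P=\C[y_{ab}]\subseteq R\otimes\C$. For an $N\times N$ matrix $m$ of non-negative integers denote
$$
Z_m=Z\Big(\sum_{a,b} m(a,b)\seg a{b+N}\Big),\qquad r_m(a,b)=\sum_{i\le a,\ j\le b}m(i,j).
$$
All these segments contain $\nu^N\rho$. So passing to a union and an intersection replaces the entries $(a_1,b_1),(a_2,b_2)$, where $a_1<a_2$ and $b_1<b_2$, by $(a_1,b_2),(a_2,b_1)$. This keeps the row and column sums, and does not increase any $r_m(a,b)$. Hence
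\begin{equation}\label{tri}
Z_m=y^m+\sum_{m'\ne m}c_{m'}\,y^{m'},\qquad c_{m'}\in\mathbb Z,
\end{equation}
where $m'$ has the row and column sums of $m$, and $r_{m'}\le r_m$. The $Z_m$ form a basis of $\P$. By \eqref{det}, each minor $D(I,J)=\det(y_{ab})_{a\in I,b\in J}$ is one of them.

\begin{lemma}\label{shorten}
Let $\sigma:\P\to R\otimes\C$ be the homomorphism with $\sigma(y_{ab})=x(a,b)$. Then $\sigma(Z_m)=Z(\sum_{a<b}m(a,b)\seg ab)$ if $m$ is upper triangular, and $\sigma(Z_m)=0$ otherwise.
\end{lemma}

\begin{proof}
Define $\sigma_k(y_{ab})=x(a,b+k)$. We show by descending induction on $k\le N$ that $\sigma_k(Z_m)$ is zero if $m(a,b)>0$ for some $a>b+k$, and is $Z(\sum m(a,b)\seg a{b+k})$ otherwise. This is clear for $k=N$.

The polynomial $Z_m$ is homogeneous of degree $t=\sum m(a,b)$, and $\mathcal D\sigma_k(y_{ab})=\sigma_k(y_{ab})+\sigma_{k-1}(y_{ab})$. Therefore $\sigma_{k-1}(Z_m)$ is the component of $\mathcal D\sigma_k(Z_m)$ in which $t$ cuspidal representations have been removed. If $\sigma_k(Z_m)$ is irreducible with $t$ non-empty segments, this component is its highest derivative. If $\sigma_k(Z_m)$ is zero or has fewer segments, the component is zero.
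\end{proof}

\subsection{Operators attached to neighbouring sites}
There are $2N$ pairs of neighbouring sites. We order each of them as $(s,t)$, and attach to it a derivation $e$ of $\P$:
$$
\begin{array}{c|cccc}
(s,t)&(a+1,\,a)&((b+1)',\,b')&(1',\,1)&(N',\,N)\\[2pt] \hline
e&\sum_b y_{a+1,b}\,\partial/\partial y_{ab}&\sum_a y_{ab}\,\partial/\partial y_{a,b+1}&\partial/\partial y_{11}&\partial/\partial y_{NN}
\end{array}
$$
Put $e^{(k)}=e^k/k!$, and $\varepsilon(Y)=\max\{k;\ e^kY\ne0\}$ for $Y\neq0$.

\begin{lemma}\label{perfect}
Let $Z\in\P$ be irreducible and $k=\varepsilon(Z)$. Then $eZ\ge0$. Further, $e^{(k)}Z$ is irreducible, and together with $k$ it determines $Z$.
\end{lemma}

\begin{proof}
By \eqref{jacquet}, a derivation of the first kind takes the coefficient of $\nu^a\rho$ in the first factor of $m^*$. A derivation of the second kind takes the coefficient of $\nu^{b+N}\rho$ in the second factor. For these the claim follows from \S\ref{der}.

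Let $e=\partial/\partial y_{11}$ and $\Delta=\seg1{N+1}$. Consider the terms of $m^*(y^m)$ whose second factor is supported on $j$ copies of $\Delta$. This factor is a product of final pieces of segments. A non-empty final piece contained in $\Delta$ must end with $\nu^N\rho$. So there are exactly $j$ non-empty pieces, and each is the whole of $\Delta$. Thus for every $Y\in\P$ the corresponding part of $m^*(Y)$ is $e^{(j)}Y\otimes y_{11}^j$. As $y_{11}^j$ is irreducible, each $e^{(j)}$ preserves positivity.

Let $Z=Z_m$, put $j=m(1,1)$, and let $m_0$ be $m$ with this entry replaced by $0$. No segment precedes $\Delta$, so $Z_m$ embeds in $Z_{m_0}\times Z(\Delta)^{\times j}$. By \eqref{tri}, $Z_{m_0}$ does not involve $y_{11}$. Frobenius reciprocity now gives
$$
Z_{m_0}\le e^{(j)}Z_m\le e^{(j)}(Z_{m_0}\,y_{11}^j)=Z_{m_0}.
$$
Hence $\varepsilon(Z_m)=j$ and $e^{(j)}Z_m=Z_{m_0}$. The case of $\partial/\partial y_{NN}$ is symmetric, with initial pieces and the first factor of $m^*$.
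\end{proof}

The lemma implies that $\varepsilon(Y)$ is the maximum of $\varepsilon(Z)$ over the irreducible $Z$ with $[Y:Z]\ne0$. In particular, the kernel of each power of $e$ is spanned by irreducible representations. It also implies that
\begin{equation}\label{top}
[Y:Z]=[e^{(k)}Y:e^{(k)}Z]\qquad\text{if }\ \varepsilon(Y)=\varepsilon(Z)=k.
\end{equation}

\subsection{Products of three minors}\label{products}
A \emph{state} is a family $S$ of subsets $S(x)\subseteq\{1,2,3\}$, indexed by the sites, in which every colour occurs $N$ times. By \eqref{state}, this is the same as a triple of pairs $(I_c,J_c)$ with $|I_c|=|J_c|$. Put
$$
Y_S=D(I_1,J_1)\,D(I_2,J_2)\,D(I_3,J_3).
$$
Let $\U$ be the span of all $Y_S$, and $\U_\mu$ the span of those of type $\mu$. The elements of $\U_\mu$ have degree $3-\mu(a)$ in the $a$-th row of $y$, and degree $\mu(b')$ in the $b$-th column. The next lemma is closely related to the width filtration of \cite{G1}.

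\begin{lemma}\label{span}
The space $\U_\mu$ has a basis $\Irr(\mu)$ of irreducible representations.
\end{lemma}

\begin{proof}
By the Cauchy formula, $\P$ is a sum of distinct irreducible $GL_N\times GL_N$-modules $\P_\kappa$, indexed by partitions $\kappa$. The module $\P_\kappa$ is generated by a product of $\kappa_1$ minors. Its non-zero vectors killed by all the derivations of the first kind have degree $\kappa_1$ in the last row. Since $\U$ is a submodule, it follows that $\U=\bigoplus_{\kappa_1\le3}\P_\kappa$.

Let $Z\le Y_S$ be irreducible, and let $w$ be a product of derivations of the first kind. Then $0\le wZ\le wY_S$ and $wY_S\in\U$. So $wZ$ has degree at most $3$ in the last row. If $Z$ had a non-zero component in some $\P_\kappa$ with $\kappa_1>3$, a suitable $w$ would give degree $\kappa_1$. Hence $Z\in\U$, and the degrees in rows and columns show that $Z\in\U_\mu$.
\end{proof}

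Let $X$ be the set of sites. Define $\varphi_y:\C^X\to\C^N$ by sending the site $a$ to $(-1)^{a-1}$ times the $a$-th unit vector, and the site $b'$ to the $b$-th column of $y$. Its maximal minor on the set $P=\{a;\ a\notin I\}\cup\{b';\ b\in J\}$ is $D(I,J)$. The top exterior power of $\varphi_y\otimes1$, viewed as a function of $y$, is therefore an $SL(V)$-invariant surjection
$$
\Lambda^{3N}(\C^X\otimes V)=\bigoplus_\mu T_\mu\longrightarrow\U .
$$
Its kernel is stable under $GL(X)$, because the maps $g\varphi_y$ with $g\in GL_N$ are dense in $\operatorname{Hom}(\C^X,\C^N)$. By skew Howe duality (\cite{H}), the $SL(V)$-coinvariants of the left side form an irreducible $GL(X)$-module. So they are identified with $\U$, and
$$
\U_\mu^*=\Inv_\mu .
$$
The elementary matrix which sends $s$ to $t$ acts on $\U$ as $\pm e$, and the one which sends $b'$ to $a$ acts as $\pm\partial/\partial y_{ab}$.

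On a single minor, $e$ replaces $s$ by $t$ in $P$ if $s\in P$ and $t\notin P$, and gives zero otherwise. Let $S'$ be obtained from $S$ by putting $S'(s)=S(s)\cap S(t)$ and $S'(t)=S(s)\cup S(t)$. The Leibniz rule gives
\begin{equation}\label{move}
\varepsilon(Y_S)=|S(s)\setminus S(t)|,\qquad e^{(\varepsilon(Y_S))}Y_S=Y_{S'}.
\end{equation}

\subsection{Flat vectors}\label{flat}
Fix a pair $(s,t)$, let $\tau\in GL(X)$ be the transposition of $s$ and $t$, and put $k_0=\max(0,\mu(s)-\mu(t))$. We call $Y\in\U_\mu$ \emph{flat} if $e^{k_0+1}Y=0$. This means that $Y$ is an extreme weight vector for the copy of $\mathfrak{sl}_2$ attached to $s,t$. Therefore $\tau$ maps the flat vectors of $\U_\mu$ onto those of $\U_{\tau\mu}$. If $\mu(s)\ge\mu(t)$, it agrees on them with $\pm e^{(k_0)}$.

If $s$ or $t$ carries no leg, every vector is flat. Suppose that both carry legs. Then $e^{k_0+1}$ maps $\U_\mu$ to $\U_{\mu'}$, where $(\mu'(s),\mu'(t))$ is $(0,2)$, $(0,3)$ or $(1,3)$ according as $\mu(s)+\mu(t)$ is $2$, $3$ or $4$. Up to a non-zero scalar, it is induced by the corresponding contraction
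\begin{equation}\label{contr}
V\otimes V\to V^*,\qquad V\otimes V^*\to\C,\qquad V^*\otimes V^*\to V .
\end{equation}
So it is surjective, and the flat vectors are the images of the tensors killed by this contraction. We also have $e^{k_0+2}\U_\mu=0$.

We say that $S$ is \emph{nested} at $(s,t)$ if one of $S(s)$, $S(t)$ contains the other.

\begin{lemma}\label{mult}
Let $S$ be a state of type $\mu$.
\begin{enumerate}
\item The map $Z\mapsto Z^\tau=\pm\tau Z$ is a bijection between the flat elements of $\Irr(\mu)$ and those of $\Irr(\tau\mu)$. If $S$ is nested, then $[Y_S:Z]=[Y_{\tau S}:Z^\tau]$ for flat $Z$, and $[Y_S:Z]=0$ for non-flat $Z$.
\item Suppose that $s$ and $t$ carry legs. Then $Z\mapsto Z'=e^{(k_0+1)}Z$ is a bijection from the non-flat elements of $\Irr(\mu)$ onto $\Irr(\mu')$. If $S$ is not nested, then $[Y_S:Z]=[Y_{S'}:Z']$ for non-flat $Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
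For (1) we may assume $\mu(s)\ge\mu(t)$, replacing $\mu$ by $\tau\mu$ if necessary. The two spaces of flat vectors are spanned by irreducible representations, and $e^{(k_0)}$ is an isomorphism between them. Thus a flat irreducible $Z$ has $\varepsilon(Z)=k_0$, and its image is irreducible by Lemma \ref{perfect}. If $S$ is nested, \eqref{move} shows that $Y_S$ is flat and that its image is $Y_{\tau S}$.

In (2), a non-flat $Z$ has $\varepsilon(Z)=k_0+1$. So the map is well defined and injective by Lemma \ref{perfect}. It is surjective since $e^{k_0+1}\U_\mu=\U_{\mu'}$. If $S$ is not nested, then $|S(s)\setminus S(t)|=k_0+1$, and we apply \eqref{top} and \eqref{move}.
\end{proof}

\section{Irreducible representations attached to webs}

\subsection{The parameters}
Fix $a,b$, and let $\Omega$ be as in the introduction. Denote by $\deg_{a,b}$ the total degree in the variables $y_{ij}$ with $i\le a$ and $j\le b$.

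\begin{lemma}\label{degree}
Let $r$ be an integer. The space of linear forms on $\U_\mu$ which vanish on all $Y$ with $\deg_{a,b}Y<r$ has the following two bases: the forms dual to the $Z_m\in\Irr(\mu)$ with $r_m(a,b)\ge r$, and the webs $W\in\Web(\mu)$ with $r_W(a,b)\ge r$.
\end{lemma}

\begin{proof}
The first claim follows from \eqref{tri}. For the second, skew Howe duality gives
$$
\Lambda(\C^\Omega\otimes V)=\bigoplus_\lambda E_\lambda\otimes V_\lambda .
$$
Here $V_\lambda$ has highest weight $\lambda$, and $E_\lambda$ is the irreducible $GL(\Omega)$-module whose diagram has columns $\lambda_1,\lambda_2,\lambda_3$. Let $\U^\lambda$ be the $E_\lambda$-isotypic part of $\U$. Then $\Inv_\mu^\lambda$ is the dual of $\U_\mu^\lambda$.

The derivations $\partial/\partial y_{ij}$ with $i\le a$, $j\le b$ span the nilradical of a maximal parabolic subalgebra of $\mathfrak{gl}(\Omega)$. Each of them raises $\mu(1)+\dots+\mu(a)$ by one. Their common kernel in $E_\lambda$ is the subspace where this sum takes its largest value, which is $\sum_c\min(\lambda_c,a)$. Consequently every non-zero $Y\in\U_\mu^\lambda$ satisfies
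$$
\deg_{a,b}Y=d(\lambda):=\sum_{c}\min(\lambda_c,a)-\sum_{i\le a}\mu(i).
$$
The derivations preserve each $\U^\lambda$, so the degree of any element is the largest degree of its components. Our space of forms is therefore $\bigoplus_{d(\lambda)\ge r}\Inv_\mu^\lambda$.

The function $d$ is symmetric and concave, so $\lambda'\le\lambda$ implies $d(\lambda')\ge d(\lambda)$. Since $r_W(a,b)=d(\lambda_\Omega(W))$, the claim follows from (W2).
\end{proof}

\begin{proposition}\label{bijection}
There is exactly one bijection $W\mapsto Z_W$ from $\Web(\mu)$ onto $\Irr(\mu)$ such that $W(Z_W)\ne0$ for all $W$. It is given by $Z_W=Z_{m_W}$.
\end{proposition}

\begin{proof}
Let $r$ be an integer valued function of $(a,b)$, and intersect the spaces of Lemma \ref{degree} for all the values $r(a,b)$. We see that there are as many webs with $r_W\ge r$ as elements $Z_m\in\Irr(\mu)$ with $r_m\ge r$. By descending induction on $r$, the same is true with equality in place of $\ge$. As $r_m$ determines $m$, the map $W\mapsto Z_{m_W}$ is a well defined bijection.

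Lemma \ref{degree} also shows that $W(Z_m)\ne0$ implies $r_m\ge r_W$. So the matrix $(W(Z_m))$ is triangular for a suitable ordering, and it is invertible by (W1). In the expansion of the determinant of such a matrix, only the diagonal term is non-zero.
\end{proof}

\subsection{Local operations on webs}
Fix neighbouring sites $(s,t)$. We call a web \emph{closed} at $(s,t)$ if both sites carry legs and these form an arc or a Y. Removing the arc or the Y gives a bijection $W\mapsto W'$ from the closed webs in $\Web(\mu)$ onto $\Web(\mu')$, since attaching an arc or a Y creates no interior face.

We define $W^\tau\in\Web(\tau\mu)$ for non-closed $W$ in two cases. If $s$ or $t$ carries no leg, we simply exchange the two sites. If they carry legs of opposite directions, we remove the H which these legs form, if there is one, and attach an H to them otherwise.

In the second case $W^\tau$ is again non-elliptic. Indeed, if attaching an H creates an interior face, this face has $k+2$ sides, where $k\ge4$ is the number from \S\ref{webs}. Removing an H leaves neither an arc nor an H, since $W$ has no face with two or four sides. So in both cases $W\mapsto W^\tau$ is a bijection between the non-closed webs of the two types.

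\begin{lemma}\label{compatible}
A web $W$ is closed if and only if $Z_W$ is not flat, and then $Z_{W'}=(Z_W)'$. Whenever $W^\tau$ is defined, $Z_{W^\tau}=(Z_W)^\tau$.
\end{lemma}

\begin{proof}
A closed web $W$ is the composition of $W'$ with the contraction \eqref{contr}. So it vanishes on flat vectors, and $Z_W$ is not flat. The converse follows by counting, since $|\Web(\mu')|=|\Irr(\mu')|$. Moreover, $W'((Z_W)')$ is a non-zero multiple of $W(Z_W)$. The uniqueness in Proposition \ref{bijection} gives $Z_{W'}=(Z_W)'$.

As a map $V\otimes V^*\to V^*\otimes V$, an H is, up to sign, the difference between the exchange of the factors and the map $v\otimes\xi\mapsto\xi(v)\,\mathrm{id}$. The latter vanishes on the kernel of the contraction. Hence $W^\tau(\tau Y)=\pm W(Y)$ for flat $Y$. This is obvious when $s$ or $t$ carries no leg. Now define a bijection $\Web(\tau\mu)\to\Irr(\tau\mu)$ by $W^\tau\mapsto(Z_W)^\tau$ on the non-closed webs, and by Proposition \ref{bijection} on the closed ones. No web vanishes on its image, so uniqueness applies again.
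\end{proof}

\section{Composition series}

\subsection{Sign changes}
Let $S$ be a state, and let $c\ne d$ be colours. Going round the circle, write $+$ at each site where $S(x)$ contains $c$ but not $d$, and $-$ where it contains $d$ but not $c$. Let $s_{cd}$ be the number of sign changes in this cyclic word. We consider the condition
\begin{equation}\tag{$*$}
s_{12}+s_{13}+s_{23}\le12,\quad\text{and}\quad(s_{12},s_{13},s_{23})\text{ is not a permutation of }(6,6,0).
\end{equation}
It remains true if the numbers $s_{cd}$ decrease. Exchanging two nested neighbouring sites does not change the three words. In passing from $S$ to $S'$, each word either stays the same or loses two adjacent letters. So both operations preserve $(*)$.

\begin{lemma}[Key lemma]\label{key}
Let $S$ be a state of type $\mu$ satisfying $(*)$, and let $W\in\Web(\mu)$ be non-empty. Then some two consecutive legs of $W$ form an arc, a Y, or an H whose two legs have different colours.
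\end{lemma}

\begin{proof}
Suppose not. At an H with both legs of colour $c$, the two sets $S(x)$ are $\{c\}$ and its complement. This gives a sign change in both words which involve $c$. By $(*)$, $W$ has at most six H's.

Consider a connected component of $W$ by itself, with $n$ legs, $v$ trivalent vertices and $f$ interior faces. Let $k_1,\dots,k_n$ be the numbers attached in \S\ref{webs} to its pairs of consecutive legs. Let $l_1,\dots,l_f$ be the numbers of sides of the faces. Euler's formula gives $f=(v-n)/2+1$, and counting angles gives $\sum k_j+\sum l_i=3v$. Hence
\begin{equation}\label{euler}
\sum_{j=1}^n(3-k_j)=6+\sum_{i=1}^f(l_i-6)\ge6 .
\end{equation}

Suppose that $W$ is disconnected. By planarity, it has at least two components whose legs are consecutive among all the legs of $W$. Such a component is not an arc, so each of its terms in \eqref{euler} is at most $2$. All of its pairs of consecutive legs but one are also consecutive in $W$, and these pairs have $k_j\ge2$. Therefore at least four of them are H's. This gives eight H's in $W$, which is too many.

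So $W$ is connected, and all $k_j\ge2$. By \eqref{euler} there are exactly six H's, and $k_j=3$ for all the other pairs. The H's account for twelve sign changes, so there are no others. Each remaining pair consists of two legs with the same direction. If their colours $c,d$ were different, they would give one more sign change in the word of $c,d$. Thus all the legs of $W$ have the same colour. Then one of the three words is empty, and the other two have six sign changes each. This contradicts $(*)$.
\end{proof}

\subsection{Multiplicities}

\begin{proposition}\label{count}
Let $S$ be a state of type $\mu$ satisfying $(*)$, and let $W\in\Web(\mu)$. Then $W$ has at most one $S$-colouring, and $[Y_S:Z_W]$ is the number of its $S$-colourings.
\end{proposition}

\begin{proof}
We use induction on the number of edges of $W$. If $W$ is empty, then $\U_\mu$ is one-dimensional, so $Y_S$ is a positive integer multiple of $Z_W$. Since $Y_S$ is the cube of a minor, it has a coefficient equal to $1$. Hence $Y_S=Z_W$.

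Otherwise, choose two consecutive legs as in Lemma \ref{key}. We can make their sites neighbours by repeated exchanges with sites which carry no leg. This does not affect $(*)$ or the colourings. By Lemmas \ref{mult} and \ref{compatible}, it does not affect the multiplicity either. Let $(s,t)$ be the two sites. There are three cases.

(a) $W$ is closed and $S$ is nested. Then we have a Y whose legs have the same colour, or an arc whose ends have different colours. So $W$ has no $S$-colouring. As $Z_W$ is not flat, Lemma \ref{mult} (1) gives $[Y_S:Z_W]=0$.

(b) $W$ is closed and $S$ is not nested. Then we have an arc whose ends have the same colour, or a Y whose legs have different colours. The third edge of the Y must have the third colour, which is the one prescribed by $S'$. So the $S$-colourings of $W$ correspond bijectively to the $S'$-colourings of $W'$. By Lemmas \ref{mult} (2) and \ref{compatible},
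$$
[Y_S:Z_W]=[Y_{S'}:Z_{W'}].
$$

(c) The legs form an H and have different colours $c,d$. Then $S$ is nested and $W$ is not closed. The middle edge of the H must have the third colour, and its two remaining edges must then have the colours $d,c$. So the $S$-colourings of $W$ correspond bijectively to the $\tau S$-colourings of $W^\tau$. By Lemmas \ref{mult} (1) and \ref{compatible},
$$
[Y_S:Z_W]=[Y_{\tau S}:Z_{W^\tau}].
$$

In (b) and (c) the new web has fewer edges and the new state satisfies $(*)$. The inductive assumption completes the proof.
\end{proof}

\begin{theorem}\label{ladders}
Let $Z(I_c,J_c)$, $c=1,2,3$, be ladder representations whose state $S$ satisfies $(*)$. Then their product is a multiplicity one representation. Its composition series consists of the $Z(\m(W))$, where $W$ runs over the admissible webs in $\Web(\mu)$ which have an $S$-colouring.
\end{theorem}

\begin{proof}
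By Lemma \ref{span} and Propositions \ref{bijection} and \ref{count}, $Y_S$ is the sum of the $Z_{m_W}$ over the webs $W\in\Web(\mu)$ which have an $S$-colouring. Apply $\sigma$. By \eqref{det}, the image of $Y_S$ is the product of the three ladder representations. By Lemma \ref{shorten}, the image of $Z_{m_W}$ is $Z(\m(W))$ if $W$ is admissible, and zero otherwise. Finally, the row sums of $m_W$ are fixed by $\mu$. So $\m(W)$ determines $m_W$, and hence $W$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, (1) and (2)]
Let all $I_c$ and $J_c$ be intervals, and fix colours $c\ne d$. Either one of the sets $I_c\setminus I_d$, $I_d\setminus I_c$ is empty, or one of them lies entirely below the other. So the sites $N,\dots,1$ contribute at most two runs of equal signs to the word of $c,d$. The same holds for the sites $1',\dots,N'$. Therefore $s_{cd}\le4$, and $(*)$ is satisfied. Theorem \ref{ladders} gives (2), and also (1) when the three factors are supported on one cuspidal line.

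In general, group the factors according to their cuspidal lines, and complete each group to a triple using $I=J=\emptyset$. A product of irreducible representations supported on different lines is irreducible and determines its factors (\cite[\S8]{Z}). This gives (1).
\end{proof}

\begin{remark}\label{exception}
\normalfont
Take $I_1=[1,4]$, $I_2=[3,8]$, $I_3=[7,10]$, $J_1=J_3=[11,14]$ and $J_2=[11,16]$. There are twelve legs. They come in six pairs of alternating directions, with colours $3,1,2,3,1,2$. The web formed by a hexagon and the six hexagons around it has an $S$-colouring, in which each edge of the honeycomb is coloured according to its slope. This is the web shown in \cite{KK} not to be dual canonical.

The triple $(6,6,0)$ must be excluded from Proposition \ref{count}. A single hexagon with six legs of the same colour has two colourings.
\end{remark}

\section{The Langlands classification and complex groups}

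\subsection{Langlands parameters}
The Zelevinsky involution is a ring automorphism of $R$ which sends $Z(\m)$ to $L(\m)$ for every multisegment $\m$ (\cite{Z}, \cite{Au}, \cite{Ro}). Apply it to the identity in $R$ expressed by Theorem \ref{ladders}. We obtain, for every state satisfying $(*)$,
$$
L(I_1,J_1)\times L(I_2,J_2)\times L(I_3,J_3)=\sum_W L(\m(W)),
$$
where the sum is over the same webs. This proves Theorem \ref{main} (3).

\subsection{Proof of Corollary \ref{complex}}
K.~Y.~Chan and K.~D.~Wong constructed exact functors $\Gamma_{n,k}$ from the Harish-Chandra modules of $GL(n,\C)$ to the modules over the graded Hecke algebra of $GL(k)$, compatible with parabolic induction (\cite{CW}). Consider the irreducible module attached to characters $z^{\alpha_i}\bar z^{\beta_i}$, $1\le i\le n$, where the $\alpha_i-\beta_i$ are positive integers with sum $k$. They prove that its image is the irreducible module with segments $[\beta_i+\frac12,\alpha_i-\frac12]$.

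Let $\Pi$ be induced from a character of a parabolic subgroup with three blocks. All its irreducible subquotients have the same multisets $\{\alpha_i\}$ and $\{\beta_i\}$. Twist $\Pi$ by a high power of $\det/|\det|$. Then the above description applies to each subquotient, with one and the same $k$, so none of them is sent to zero. On each block the $\alpha_i$ and the $\beta_i$ form progressions with difference one. Thus the character of each block is sent to an essentially Speh module, and $\Gamma_{n,k}(\Pi)$ is a product of three such modules.

Modules supported on one coset of $\mathbb Z$ in $\C$ correspond to Iwahori-spherical representations of $p$-adic general linear groups, compatibly with induction (\cite{Bo}, \cite{Lu}). Different cosets behave like different cuspidal lines. So $\Gamma_{n,k}(\Pi)$ has multiplicity one by Theorem \ref{main}. A repeated subquotient of $\Pi$ would give a repeated subquotient of $\Gamma_{n,k}(\Pi)$, so $\Pi$ has multiplicity one as well.\qed

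\end{document}
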